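# The homology of spaces of maps $S^2\to\mathbb{CP}^n$ without string topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallel and Salvatore computed the homology, with field coefficients, of the spaces of continuous and holomorphic maps from the Riemann sphere to $\mathbb{CP}^n$. Their proof constructs a string topology product and a spectral sequence of algebras for it. We prove the full theorem in about a page, using only the ordinary cohomology Serre spectral sequence. The cup product forces the transpose of the *first* nonzero differential to be a derivation of the Pontryagin algebra of the fibre. A degree count then shows that this differential is also the last possible one. We also give a short proof of their periodicity and dichotomy theorem for Riemann surfaces.

## 1. Introduction

Fix $n\ge1$ and a field $K$ of characteristic $p\ge 0$. All homology and cohomology has coefficients in $K$. Put $B=\mathbb{CP}^n$.

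Let $\mathrm{Map}_k$ (for $k\in\mathbb Z$) and $\mathrm{Hol}_k$ (for $k\ge0$) be the spaces of continuous and holomorphic maps $S^2\to B$ of degree $k$. Evaluation at $\infty$ gives fibre bundles with connected fibres
$$
\Omega_k\to \mathrm{Map}_k\to B,\qquad \mathrm{Rat}_k\to\mathrm{Hol}_k\to B .
$$
They are locally trivial because $U(n+1)$ acts by postcomposition and $U(n+1)\to B$ has local sections.

### The based spaces

The theorem is stated in terms of the known homology of the fibres. Let
$$
A=\bigoplus_{k\in\mathbb Z}H_*(\Omega_k)=H_*(\Omega^2B),\qquad A^+=\bigoplus_{k\ge0}H_*(\mathrm{Rat}_k),
$$
and call $k$ the *weight*. By work of F. Cohen [C] and Cohen–Cohen–Mann–Milgram [CCMM], the inclusions $\mathrm{Rat}_k\subset\Omega_k$ embed $A^+$ as a subalgebra of the Pontryagin algebra $A$, and
$$
A=A^+[\iota^{-1}],\qquad
A^+=\begin{cases}
K[\iota]\otimes\Lambda[u] & p=0,\\
K[\iota,u,q_1,q_2,\dots] & p=2,\\
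K[\iota,\beta q_1,\beta q_2,\dots]\otimes\Lambda[u,q_1,q_2,\dots] & p\text{ odd}.
\end{cases}\tag{1}
$$
Here $q_i=Q^i(u)$ is an iterated Dyer–Lashof operation on $u$, and $\beta$ is the Bockstein, extended $K$-linearly. The gradings are:

| generator | $\iota$ | $u$ | $q_i$ | $\beta q_i$ |
|---|---|---|---|---|
| weight | $1$ | $1$ | $p^i$ | $p^i$ |
| degree | $0$ | $2n-1$ | $2np^i-1$ | $2np^i-2$ |

### The theorem

Let $c$ have degree $-2$ and weight $0$. Let $d$ be the derivation of $A\otimes K[c]/(c^{n+1})$ with
$$
d\iota=(n+1)\,u\,c^n
$$
that vanishes on $c$ and on the other generators listed in (1).

**Theorem A** (Kallel–Salvatore [KS, Theorem 1.5]). *For every $n\ge 1$ and every field $K$ there are isomorphisms of graded vector spaces*
$$
\bigoplus_{k\in\mathbb Z} H_{*+2n}(\mathrm{Map}_k)\cong H_*\big(A\otimes K[c]/(c^{n+1}),\,d\big),
$$
$$
\bigoplus_{k\ge0} H_{*+2n}(\mathrm{Hol}_k)\cong H_*\big(A^+\otimes K[c]/(c^{n+1}),\,d\big).
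$$
*The $k$-th summand corresponds to the part of weight $k$.*

### Previous work

Havlicek [H] treated holomorphic maps for $n=1$, a case revisited by Kallel and Sjerve [KSj]. The only proof of the general theorem that I know of is the one in [KS]. Following Chas–Sullivan [CS], Cohen–Jones [CJ] and Cohen–Jones–Yan [CJY], it has four stages:

1. Construct a tubular neighbourhood of one mapping space in a product of two others.
2. Use a Pontryagin–Thom collapse and a Thom isomorphism to define an intersection product.
3. Lift this product to singular chains, prove that it is compatible with the Serre filtration, and identify the product on $E^2$.
4. Evaluate the differentials, now known to be derivations, on generators.

Klein [Kl] gave another construction of the product. Gruher and Salvatore [GS] extended the product and its spectral sequence to fibrewise monoids.

### What is new

We show that stages 1–3 are unnecessary. We construct no product on the homology of the total spaces, and use no tubular neighbourhoods, Thom spaces, spectra or chain-level constructions. Their place is taken by the lemma in §2, whose proof is a few lines of naturality and the Leibniz rule for cup products. In particular, standard properties and comparison methods do determine all the differentials, contrary to the expectation expressed in the introduction of [KS].

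The two observations behind stage 4 are due to [KS]: $q_i$ is a top-dimensional class of $\mathrm{Rat}_{p^i}$, and $\mathrm{Hol}_1$ is equivalent to the unit tangent bundle of $B$. We use both and prove them below.

The only non-textbook input to the proof of Theorem A is the description of $A^+\subset A$ above. It is needed to state the theorem, is also assumed in [KS], and says nothing about the bundles over $B$. The existence of the string products in [KS] is a separate result, which we neither use nor reprove.

## 2. The first differential

In this section, a *bundle* is a fibre bundle $F\to X\to B$ whose fibre is connected and has finite-dimensional homology in each degree. Its cohomology Serre spectral sequence is natural and multiplicative [McC, Chapter 5], with
$$
E_2=K[h]/(h^{n+1})\otimes H^*(F),\qquad h\in H^2(B).
$$
Only $d_2,d_4,\dots,d_{2n}$ can be nonzero, and they all vanish on $h$.

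For $1\le j\le n$, call $X$ **$j$-flat** if $d_r=0$ for $2\le r<2j$. Every bundle is $1$-flat. If $X$ is $j$-flat, then $E_{2j}=E_2$ and
$$
d_{2j}(h^i\otimes a)=h^{i+j}\otimes\delta a \tag{2}
$$
for a unique linear map $\delta\colon H^*(F)\to H^{*-2j+1}(F)$. Write
$$
D\colon H_*(F)\to H_{*+2j-1}(F)
$$
for the transpose of $\delta$. If $j<n$ and $D=0$, then $X$ is $(j+1)$-flat.

**Lemma.** *Let $X$ and $Y$ be $j$-flat bundles with fibres $F$ and $G$.*

*(a) For any map $X\to Y$ over $B$, the induced map $H_*(F)\to H_*(G)$ commutes with $D$.*

*(b) If a map of bundles $Z\to X$ over $B$ is injective on the homology of the fibres, then $Z$ is $j$-flat.*

*(c) The bundle $X\times_BY$ is $j$-flat, and in $H_*(F\times G)$ we have*
$$
D(x\times y)=Dx\times y+(-1)^{|x|}\,x\times Dy .
$$

*Proof.* (a) This is naturality.

(b) The map $E_2(X)\to E_2(Z)$ is onto, so naturality gives $d_r=0$ for $Z$, by induction on $r<2j$.

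(c) By the Künneth theorem, $E_2(X\times_BY)$ is generated as an algebra by the images of $E_2(X)$ and $E_2(Y)$ under the two projections. By induction on $r<2j$, the derivation $d_r$ vanishes on these generators, and hence vanishes. For $r=2j$, naturality and the Leibniz rule give
$$
\delta(a\times b)=\delta a\times b+(-1)^{|a|}\,a\times\delta b .
$$
Now transpose, using $\langle a\times b,x\times y\rangle=\langle a,x\rangle\langle b,y\rangle$. ∎

## 3. Proof of Theorem A

Let $j\le n$ be the largest integer such that every $\mathrm{Map}_k$ is $j$-flat. The operators $D$ of these bundles together form a weight-preserving map $D\colon A\to A$ of degree $2j-1$.

**Step 1: $D$ is a derivation of $A$ that preserves $A^+$.** Precomposition with the pinch map $S^2\to S^2\vee S^2$ gives a map
$$
\mathrm{Map}_k\times_B\mathrm{Map}_l\to\mathrm{Map}_{k+l}
$$
over $B$, which is loop multiplication on the fibres. By (c) and (a), $D$ is a derivation. Since $H_*(\mathrm{Rat}_k)\to H_*(\Omega_k)$ is injective, (b) shows that $\mathrm{Hol}_k$ is $j$-flat. By (a), its operator is the restriction of $D$.

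**Step 2: $D$ kills $u$, $q_i$ and $\beta q_i$.** Each generator of $A^+$ has degree less than $2n$ times its weight. Hence
$$
H_m(\mathrm{Rat}_k)=0\qquad\text{for } k\ge1,\ m\ge 2nk. \tag{3}
$$
Since $D$ preserves $H_*(\mathrm{Rat}_k)$ and raises degree by $2j-1$, this gives $Du=Dq_i=0$. If $j\ge2$, it also gives $D\beta q_i=0$.

Suppose $j=1$. Restricting a bundle $X$ to a line $S^2\subset B$ does not change $\delta$. So $\delta$ is, up to sign, the Wang homomorphism
$$
H^m(F)\to H^{m+1}(X|_{S^2},F)\cong H^{m+1}\big((I^2,\partial I^2)\times F\big)\cong H^{m-1}(F).
$$
These three maps are a connecting homomorphism, a map induced by a map of pairs, and a suspension isomorphism. Each commutes with the Bockstein up to sign. Hence $D\beta q_i=\pm\beta Dq_i=0$ in this case too.

**Step 3: $j=n$.** Suppose $j<n$. The homology of $\mathrm{Rat}_1$ is spanned by $\iota$ and $u$, so $D\iota\in H_{2j-1}(\mathrm{Rat}_1)=0$. Then also $D(\iota^{-1})=-\iota^{-2}D\iota=0$. The derivation $D$ now vanishes on all generators of $A$, so $D=0$. Thus every $\mathrm{Map}_k$ is $(j+1)$-flat, contradicting the choice of $j$.

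**Step 4: $D\iota=(n+1)u$.** Take $[1:0:\dots:0]$ as base point of $B$. The elements of $\mathrm{Rat}_1$ are the maps
$$
z\mapsto[z-a:v],\qquad (a,v)\in\mathbb C\times(\mathbb C^n\smallsetminus 0).
$$
In the coordinate $w=1/z$ and the standard affine chart, such a map is $w\mapsto wv/(1-aw)$, with derivative $v$ at $w=0$. So differentiation at $w=0$ is a map
$$
\mathrm{Hol}_1\to TB\smallsetminus(\text{zero section})
$$
over $B$ that is a homotopy equivalence on fibres.

In the latter bundle, the generator of $H^{2n-1}(\mathbb C^n\smallsetminus0)$ transgresses to the Euler class, which is $\pm\chi(B)h^n=\pm(n+1)h^n$. Transposing gives $D\iota=\pm(n+1)u$. We orient $u$ so that the sign is $+$. This choice does not affect the homology of $d$.

**Conclusion.** By Steps 1, 2 and 4, the derivation $d$ of the theorem is $c^nD$. By Step 3, the only possibly nonzero differential for $\mathrm{Map}_k$ or $\mathrm{Hol}_k$ is $d_{2n}$. Since $K$ is a field, the homology of the total space is therefore isomorphic to the homology of the complex dual to $(E_{2n},d_{2n})$.

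Write $c^{n-i}$ for the basis element of $H_{2i}(B)$ dual to $h^i$. This lowers degrees by $2n$. The dual complex becomes the weight $k$ part of $A\otimes K[c]/(c^{n+1})$ for $\mathrm{Map}_k$, and of $A^+\otimes K[c]/(c^{n+1})$ for $\mathrm{Hol}_k$. By (2), its differential is $c^nD=d$. ∎

Explicitly, $D=(n+1)\,u\,\partial/\partial\iota$, and for either evaluation bundle $F\to X\to B$,
$$
H_m(X)\;\cong\;(\operatorname{coker}D)_m\;\oplus\bigoplus_{0<i<n}H_{m-2i}(F)\;\oplus\;(\ker D)_{m-2n},
$$
where the kernel and cokernel are taken on $H_*(F)$.

## 4. Maps from a Riemann surface

This section is not needed for Theorem A. It proves the other computational theorem of [KS], which is deduced there from a module structure over the string topology ring.

Let $C$ be a compact connected Riemann surface, and let $M_k$ be the space of continuous maps $C\to B$ of degree $k$.

**Theorem B** ([KS, Theorem 1.8]).

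1. *If $k(n+1)=0$ in $K$, then $H_*(M_i)\cong H_*(M_{i+k})$ for all $i$.*
2. *For every $k$, $H_*(M_k)$ is isomorphic to $H_*(M_0)$ or to $H_*(M_1)$.*

For part 1 we compare exact sequences, in the spirit of Cantero and Palmer's argument for configuration spaces of closed manifolds [CP]. Part 2 uses postcomposition, as in [KS, Corollary 1.7].

*Proof of part 1.* Evaluation at a point of $C$ makes $M_i$ a bundle over $B$, with fibre $F_i$. The pinch map $C\to C\vee S^2$ gives a map
$$
M_i\times_B\mathrm{Map}_k\to M_{i+k},\qquad (f,g)\mapsto f*g,
$$
over $B$. For fixed $g$, the map $f\mapsto f*g$ is a homotopy equivalence of fibres. A homotopy inverse is given by the loop inverse of $g$.

Write $B=V\cup W$, where $V$ is a closed coordinate $2n$-disc and $W$ is the closure of its complement. Put $S=V\cap W\cong S^{2n-1}$. A section of $U(n+1)\to B$ over $V$ trivializes all our bundles there, compatibly with $*$.

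Since $W\simeq\mathbb{CP}^{n-1}$ and $\Omega_k\simeq\Omega^2S^{2n+1}$ is $(2n-2)$-connected, $\mathrm{Map}_k$ has a section $s$ over $W$. Its restriction to $S$ is the graph of a map $\varphi\colon S\to\Omega_k$. The chain $s(W)$ lifts the fundamental cycle of $(B,V)$ and has this graph as its boundary. So $\varphi_*[S]$ is, up to sign, the transgression of $[B]$. By §3,
$$
\varphi_*[S]=\pm D(\iota^k)=\pm k(n+1)\,\iota^{k-1}u=0 .
$$
Thus $\varphi$ induces the same map on homology as the constant map at any point $g\in\Omega_k$.

Consider the diagram
$$
\begin{array}{ccccc}
M_i|_W&\longleftarrow&S\times F_i&\longrightarrow&F_i\\
\downarrow&&\downarrow&&\downarrow\\
M_{i+k}|_W&\longleftarrow&S\times F_{i+k}&\longrightarrow&F_{i+k}.
\end{array}
$$
The horizontal maps are inclusions and projections. The vertical maps are, from left to right,
$$
f\mapsto f*s(\mathrm{ev}f),\qquad (b,f)\mapsto(b,f*\varphi(b)),\qquad f\mapsto f*g .
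$$
They are homotopy equivalences on fibres, hence homology isomorphisms. The left square commutes. The right square commutes on homology, by the Künneth theorem and the previous paragraph.

The Mayer–Vietoris maps
$$
H_*(S\times F_l)\to H_*(M_l|_W)\oplus H_*(F_l)
$$
for $l=i$ and $l=i+k$ therefore have isomorphic kernels and isomorphic cokernels. Over a field, these determine $H_*(M_l)$. ∎

*Proof of part 2.* If $k=0$ in $K$, part 1 gives $H_*(M_k)\cong H_*(M_0)$.

Otherwise, let $\psi\colon B\to B$ raise each homogeneous coordinate to the power $|k|$, followed by complex conjugation if $k<0$. Then $\psi$ acts on $H^{2i}(B;\mathbb Z)$ by $k^i$. It therefore becomes an equivalence after localization at $p$, which means rationalization if $p=0$.

We use the standard localization theorem for mapping spaces ([HMR]; see also [Mø, Theorems 4.1 and 5.3]). For a finite complex $C$ and a simply connected complex $B$, each component of $\mathrm{Map}(C,B)$ is nilpotent, and its map to the corresponding component of $\mathrm{Map}(C,B_{(p)})$ is a localization at $p$. It follows that postcomposition with $\psi$ induces an isomorphism $H_*(M_1)\cong H_*(M_k)$. ∎

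**Remark on the method.** Studying the first nonzero differential as a derivation of the *cup* product of the fibre is a classical device; see Blanchard [Bl] and Meier [Me]. The lemma applies it to a fibre product, which turns it into a statement about the *Pontryagin* product.
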